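\documentclass[11pt]{article}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{str}{Strategy of the proofs}
\newtheorem*{rw}{Related works and motivations}
\newtheorem*{plan}{Plan of the paper}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Db}{\mathrm D^b}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
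\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\GL}{\widetilde{\mathrm{GL}}{}_2^+(\R)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Stability conditions on manifolds of Enriques type\\ which are not Serre-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In every dimension $n\ge 4$ we construct a smooth projective variety with canonical bundle of order two and a numerical stability condition which is not preserved by the Serre functor, even up to the action of the universal cover of $\mathrm{GL}_2^+(\R)$. For $n$ even, our examples satisfy the full support property and a mass--Hom bound, and they share their central charge with a Serre-invariant stability condition. As an application, we find connected components of the stability manifold which are not related by any autoequivalence to those coming from the canonical cover.
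\end{abstract}

\section{Introduction}

A basic problem in Bridgeland's theory \cite{Bri} is to describe all the stability conditions on a given triangulated category. The Serre functor is the one symmetry which is always available, and it is particularly useful when it has the form
\begin{equation}\label{eq_serre}
S=\tau[n],\qquad \tau^2\cong\mathrm{id},\qquad \tau\text{ trivial on the numerical Grothendieck group}.
\end{equation}
For $n=2$ this happens for Enriques surfaces and for the Kuznetsov components of Gushel--Mukai (GM) threefolds \cite{KP}. The stability conditions fixed by $\tau$ are those which lift to the Calabi--Yau double cover of the category \cite{MMS}, and their moduli spaces are studied by means of this cover \cite{PPZ}.

Pertusi and Robinett \cite{PR} proved that the stability conditions of \cite{BLMS} on the Kuznetsov component of a GM threefold are fixed by $\tau$. They asked whether this holds for every stability condition. The question makes sense whenever \eqref{eq_serre} holds, and there are good reasons to expect a positive answer. No central charge distinguishes $\sigma$ from $\tau\cdot\sigma$. Moreover, invariance is preserved by deforming $\sigma$ and by applying autoequivalences, so neither operation can turn an invariant stability condition into a counterexample.

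Our main result is that the answer is negative in this generality, already for smooth projective varieties. We say that a smooth complex projective variety $X$ of even dimension $n$ is \emph{of Enriques type} if $\omega_X$ has order two and the canonical double cover $Y$ satisfies $H^i(Y,\cO_Y)=0$ for $0<i<n$. For $n=2$ these are the Enriques surfaces.

\begin{thm}[Section \ref{sec_end}]\label{thm_main}
For every even $n\ge4$ there are a manifold $X$ of Enriques type of dimension $n$ and stability conditions $\sigma_k$ on $\Db(X)$, indexed by the integers $k$ with $|2k|<n$, with the following properties.
\begin{enumerate}
\item The $\sigma_k$ have the same central charge. They satisfy the support property on the full numerical Grothendieck group, and a mass--Hom bound.
\item The line bundles $\cO_X$ and $\omega_X$ are $\sigma_k$-stable, and $\phi_{\sigma_k}(\omega_X)-\phi_{\sigma_k}(\cO_X)=2k$.
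\item We have $S_X[-n]\cdot\sigma_k=\sigma_{-k}$, and $\sigma_k$ is Serre-invariant if and only if $k=0$.
\end{enumerate}
\end{thm}

The range of $k$ is optimal: no other difference of phases is compatible with Serre duality (Lemma \ref{lem_range}). By \cite{HLR}, the mass--Hom bound implies that the $\sigma_k$ have proper good moduli spaces of semistable objects. So Serre-invariance cannot be recovered by restricting to stability conditions with well-behaved moduli.

\begin{thm}[Corollaries \ref{cor_comp} and \ref{cor_odd}]\label{thm_appl}
For $X$ as in Theorem \ref{thm_main}, the manifold $\Stab(X)$ has a connected component all of whose points are Serre-invariant, and a connected component with no Serre-invariant point. No autoequivalence maps one to the other.

Furthermore, in every dimension $n\ge4$ there is a smooth projective variety with canonical bundle of order two which carries a numerical stability condition that is not Serre-invariant.
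\end{thm}

We stress that our construction needs $n>2$. We do not decide the original question for GM threefolds, nor its analogue for Enriques surfaces (see Remark \ref{rmk_two}).

\begin{rw}
For GM threefolds, cubic threefolds and quartic double solids, Fan, Liu and Ma \cite{FLM} showed that the Serre-invariant stability conditions on the Kuznetsov component form a connected component, and characterized them by a bound on the homological dimension. Proposition \ref{prop_inv} is an easy statement of the same kind. Recent existence and uniqueness results for Serre-invariant stability conditions are in \cite{ALT,Wu}.

The first smooth projective varieties with disconnected stability manifold were found by Nordskova \cite{Nor}; more examples appear in \cite{OY,Wu}. In these works the components are moved by spherical twists. Since autoequivalences commute with the Serre functor, this mechanism preserves Serre-invariance. Theorem \ref{thm_appl} also contrasts with the case of twisted K3 surfaces, where the autoequivalences act transitively on the components \cite{TK3}.

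We use the stability conditions on products of elliptic curves from \cite{Liu,LMPSZ,Li,LLL}. Our varieties are free quotients of the Calabi--Yau manifolds of Cynk and Hulek \cite{CH}. The pair $(\cO_X,\omega_X)$ is an exceptional cycle in the sense of \cite{BPP}. The idea of working near a point where some objects become massless, and of comparing with the quotient category, comes from the theory of lax stability conditions \cite{BPPW}. We do not use the results of that theory: the two objects which we separate have the same numerical class, so they cannot be separated by deforming the central charge.
\end{rw}

\begin{str}
We start from an invariant heart in which $\cO_X$ and $\omega_X$ are simple, and we tilt it $2k$ times at $\cO_X$, leaving $\omega_X$ in place. After an odd number of tilts the heart contains a non-zero object of numerical class zero, so it supports no numerical stability condition. After an even number of tilts this obstruction disappears.

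The difficulty is that tilting changes the class of every other object by a multiple of $[\cO_X]$, which depends on individual $\Ext$ groups and not just on an Euler characteristic. This error can be absorbed if $\cO_X$ is very light compared with all other objects. In Theorem \ref{thm_tilt} we reduce this requirement to the existence of one linear form $\lambda$ with suitable signs.

To find $\lambda$, we choose $X$ so that a Fourier--Mukai transform turns $\cO_X$ into the skyscraper sheaf of an orbifold point. The form $\lambda$ measures the isotypic components of an object for the non-trivial characters of the stabilizer. The Koszul complex of the point shows that these components control the remaining one.
\end{str}

\begin{plan}
Section \ref{sec_prel} collects the background. Section \ref{sec_tilt} contains the general tilting construction. In Section \ref{sec_ex} we construct $X$ and $\lambda$, and prove Theorem \ref{thm_main}. Theorem \ref{thm_appl} is proved in Section \ref{sec_appl}.
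\end{plan}

\section{Preliminaries on stability conditions and Serre functors}\label{sec_prel}

We work over $\C$. Throughout, $\cD$ is the bounded derived category of a smooth projective variety, or its equivariant version for a finite group. The numerical Grothendieck group $\cN(\cD)$ is a lattice of finite rank, on which we fix a norm $\|\cdot\|$. The notation $a\lesssim b$ means $a\le Cb$ for a constant $C>0$ independent of the variable objects.

\subsection{Stability conditions and masses}

Stability conditions $\sigma=(\cA,Z)$ are numerical, with slicing $\cP$ and heart $\cA=\cP(0,1]$. We write $\phi^+(F)$ and $\phi^-(F)$ for the extreme phases of the Harder--Narasimhan (HN) factors $F_i$ of $F$, and $m(F)=\sum|Z(F_i)|$ for the mass. Two elementary facts will be used often.
\begin{itemize}
\item If $\phi^+(F)-\phi^-(F)\le\frac12$, then $m(F)\le\sqrt2\,|Z(F)|$.
\item If $F'\subset F$ in $\cA$, then $-\re Z(F')\le m(F)$.
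\end{itemize}
We denote by $\Stab(\cD)$ the manifold of stability conditions which have the support property on $\cN(\cD)$, that is, $\|F\|\lesssim|Z(F)|$ for semistable $F$.

Fix a split generator $\cG$ of $\cD$ and set
\[
h(F)=\sum_i\dim\Hom(\cG,F[i]).
\]
This function is subadditive on triangles. For a fixed object $T$, the total dimensions of $\Hom^\bullet(T,F)$ and, by Serre duality, of $\Hom^\bullet(F,T)$ are $\lesssim h(F)$. In particular $\|F\|\lesssim h(F)$, and a different generator changes $h$ by a bounded factor.

\begin{dfn}[cf.\ \cite{HLR,ALT}]
We say that $\sigma$ has a \emph{mass--Hom bound} if $h(F)\lesssim m(F)$ for $F\in\cD$.
\end{dfn}

It is enough to test this on semistable objects. Since $\|F\|\lesssim h(F)$, a mass--Hom bound implies the support property on $\cN(\cD)$; see also \cite[Section 2]{ALT}.

\subsection{Serre-invariant stability conditions}

A stability condition is \emph{Serre-invariant} if $S\cdot\sigma=\sigma\cdot\widetilde g$ for some $\widetilde g\in\GL$. Its \emph{global dimension} $\gldim\sigma$ is the supremum of $\phi'-\phi$ over the pairs with $\Hom(\cP(\phi),\cP(\phi'))\ne0$.

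In this subsection we assume \eqref{eq_serre} with $n>0$. This holds for $\Db(X)$, with $\tau=-\otimes\omega_X$, whenever $\omega_X^{2}\cong\cO_X$.

\begin{prop}\label{prop_inv}
The following are equivalent: $\sigma$ is Serre-invariant; $\tau\cdot\sigma=\sigma$; $\gldim\sigma=n$; $\gldim\sigma<n+1$. The Serre-invariant points of $\Stab(\cD)$ form a union of connected components, preserved by all autoequivalences.
\end{prop}

\begin{proof}
The first equivalence is proved as in \cite[Section 4]{PR}. If $\sigma$ is Serre-invariant, then $\tau\cP(\phi)=\cP(g(\phi))$ for a strictly increasing function $g$. When $\cP(\phi)\neq0$ we get $g(g(\phi))=\phi$, hence $g(\phi)=\phi$. As $\tau$ fixes $Z$, this gives $\tau\cdot\sigma=\sigma$. The converse is clear.

By Serre duality, $d:=\gldim\sigma-n$ is the supremum of $\phi^+(\tau F)-\phi(F)$ over semistable $F$. So $d=0$ if $\tau\cdot\sigma=\sigma$. In general, $\Hom(\tau F,F')=\Hom(F,\tau F')$ shows that $\tau\cP(\phi)\subset\cP[\phi-d,\phi+d]$. If $d<1$, then $\sigma$ and $\tau\cdot\sigma$ have the same central charge and slicings at distance less than one, so they agree by \cite[Lemma 6.4]{Bri}.

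The same lemma shows that the closed condition $\tau\cdot\sigma=\sigma$ is also open. Finally, $\tau$ commutes with every autoequivalence.
\end{proof}

\begin{lemma}\label{lem_range}
If $F$ and $\tau F$ are both $\sigma$-stable, then $\phi(\tau F)-\phi(F)$ is an even integer of absolute value less than $n$.
\end{lemma}

\begin{proof}
The difference is even because $Z(F)=Z(\tau F)$. By Serre duality there are non-zero maps $F\to\tau F[n]$ and $\tau F\to F[n]$. They are not isomorphisms, as $F\not\cong F[2n]$. Hence each of them strictly increases the phase.
\end{proof}

\subsection{Stability conditions on products of elliptic curves}

Let $C$ be an elliptic curve and $B=C^n$. Let $H_i=\{z_i=0\}\subset B$ and $H=\sum H_i$. The group $(\Z/2)^n$ acts on $B$ by changing the signs of the coordinates, with quotient map $\pi\colon B\to(\Pp^1)^n$. We recall the following results; see in particular \cite[Sections 4 and 5]{LLL}.

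\begin{thm}[\cite{Liu,LMPSZ,Li,LLL}]\label{thm_known}
There is a continuous family of stability conditions $\sigma^{a,b}$ on $\Db(B)$, for $a>0$ and $b\in\R$, with central charge $-\int e^{-(b+ia)H}\ch$. They have the support property for the lattice of the numbers $\int\ch\cdot\prod_{i\in I}H_i$, where $I\subset\{1,\dots,n\}$. Moreover:
\begin{enumerate}
\item Skyscraper sheaves are stable of phase $1$, and $\sigma^{a,b}$ is invariant under sign changes and under $\Pic^0(B)$.
\item (Bayer property) $\phi^\pm(F(H_i))\ge\phi^\pm(F)$ for all $F\neq0$ and all $i$.
\item Tensoring by $\cO(H)$ takes $\sigma^{a,b}$ to $\sigma^{a,b+1}$. If $\mu_r\colon B\to B$ is multiplication by $r\geq1$, then $F$ is $\sigma^{r^2a,r^2b}$-semistable of phase $\phi$ if and only if $\mu_{r*}F$ is $\sigma^{a,b}$-semistable of phase $\phi$.
\item The descent of $\sigma^{a,b}$ to $(\Pp^1)^n$ has a mass--Hom bound; that is, $h(M)\lesssim m(\pi^*M)$ for $M\in\Db((\Pp^1)^n)$.
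\end{enumerate}
\end{thm}

The fibre product $C\times_{\Pp^1}C$ is the union of the diagonal and the graph of $-1$, which meet in four points. Therefore, for $F\in\Db(B)$,
\begin{equation}\label{eq_filt}
\pi^*\pi_*F\text{ has a filtration with factors } g_J^*F\otimes L_J,\qquad J\subset\{1,\dots,n\}.
\end{equation}
Here $g_J$ changes the signs indexed by $J$, and $L_J$ is an exterior product of line bundles, of degree $-4$ on the factors in $J$ and trivial on the others. The factor for $J=\emptyset$ is $F$.

\begin{cor}\label{cor_base}
There is a stability condition $\sigma_B=(\cP_B,Z_B)$ on $\Db(B)$, with $Z_B$ valued in $\Q+i\Q$, which satisfies Theorem \ref{thm_known}(1) and a mass--Hom bound, and such that
\begin{equation}\label{eq_small}
\cP_B(\phi)\otimes L\subset\cP_B(\phi-\tfrac18,\phi+\tfrac18)
\end{equation}
for all $\phi$ and all line bundles $L=L_1\boxtimes\dots\boxtimes L_n$ with $|\deg L_i|\le4$.
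\end{cor}

\begin{proof}
Take $\sigma_B=\sigma^{r^2,0}$ with $r$ large. By (3), the distance between the slicings of $\sigma^{r^2,0}$ and $\sigma^{r^2,\pm4}$ is at most that between the slicings of $\sigma^{1,0}$ and $\sigma^{1,\pm4/r^2}$, which tends to zero. This gives \eqref{eq_small} for $L=\cO(\pm4H)$. For general $L$, properties (1) and (2) give $\phi^-(F\otimes L)\ge\phi^-(F(-4H))$ and $\phi^+(F\otimes L)\le\phi^+(F(4H))$.

Now let $F$ be semistable. By \eqref{eq_filt} and \eqref{eq_small}, the phases of $\pi^*\pi_*F$ lie in an interval of length $\frac14$. Since $\pi$ is finite, $\pi^*$ takes a split generator to a split generator. Thus (4) gives
\[
h(F)\lesssim h(\pi_*F)\lesssim m(\pi^*\pi_*F)\lesssim|Z_B(\pi^*\pi_*F)|\lesssim|Z_B(F)|.
\]
The last step is the support property: by \eqref{eq_filt}, $Z_B(\pi^*\pi_*F)$ is a linear combination of the numbers $\int\ch(F)\prod_{i\in I}H_i$.
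\end{proof}

\section{Tilting at one object of an exceptional cycle}\label{sec_tilt}

This section is devoted to the following general result.

\begin{thm}\label{thm_tilt}
Let $\sigma=(\cA,Z)$ be a stability condition on $\cD$ with a mass--Hom bound and with $Z$ valued in $\Q+i\Q$. Let $E,E'$ be exceptional objects, stable of phase $1$, such that
\[
\Hom^\bullet(E,E')\cong\Hom^\bullet(E',E)\cong\C[-n],\qquad n\ge2.
\]
Assume there are a linear form $\lambda\colon\cN(\cD)\to\Q$ and a constant $c>0$ such that:
\begin{enumerate}
\item[(a)] $\lambda(E)=\lambda(E')=0$;
\item[(b)] $\lambda(F)\ge c\,m(F)$ for all $F\in\cP(\frac78,1]$ with $\Hom(E\oplus E',F)=0$;
\item[(c)] $\lambda(F)\le-c\,m(F)$ for all $F\in\cP(0,\frac18)$.
\end{enumerate}
Then for $0\le2k\le n-2$ there is a heart $\cA_{2k}$, with $\cA_0=\cA$, in which $E[2k]$ and $E'$ are simple. For every sufficiently small rational $\epsilon>0$, the heart $\cA_{2k}$ and the central charge
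\[
Z_\epsilon=-\lambda+\epsilon\re Z+i\im Z
\]
define a stability condition with a mass--Hom bound.
\end{thm}

We construct the hearts in Section \ref{sec_hearts}, bound the size of their objects in Section \ref{sec_bound}, and conclude in Section \ref{sec_proof}.

\subsection{The hearts}\label{sec_hearts}

\begin{lemma}\label{lem_hearts}
There are hearts of bounded t-structures $\cA=\cA_0,\cA_1,\dots,\cA_{n-2}$ such that $E[j]$ and $E'$ are simple in $\cA_j$, and $\cA_{j+1}=\langle\cF_j[1],\cT_j\rangle$ is the tilt of $\cA_j$ at the torsion pair
\[
\cT_j=\{F\in\cA_j:\Hom(F,E[j])=0\},\qquad\cF_j=\{E[j]^{\oplus r}:r\geq 0\}.
\]
\end{lemma}

\begin{proof}
Stable objects of phase $1$ are simple in $\cA$. Suppose that $\cA_j$ has been constructed and $j<n-2$. For $F\in\cA_j$, the canonical map
\begin{equation}\label{eq_coev}
F\longrightarrow\Hom(F,E[j])^\vee\otimes E[j]
\end{equation}
is surjective, because $E[j]$ is simple. Its kernel lies in $\cT_j$, because $\Ext^1(E,E)=0$. So $(\cT_j,\cF_j)$ is a torsion pair, and $\cA_{j+1}$ is a heart by \cite{HRS}. It contains $E[j+1]$ and $E'$. Below, cohomology is taken with respect to $\cA_j$.

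A short exact sequence $0\to P\to E[j+1]\to Q\to0$ in $\cA_{j+1}$ gives
\[
0\to H^{-1}(P)\to E[j]\to H^{-1}(Q)\to H^0(P)\to0.
\]
Hence $H^0(P)\in\cF_j\cap\cT_j=0$, and $P$ is zero or $E[j+1]$.

A short exact sequence $0\to P\to E'\to Q\to0$ in $\cA_{j+1}$ gives $P\in\cT_j$ and
\[
0\to H^{-1}(Q)\to P\to E'\to H^0(Q)\to0.
\]
If $P\ne0$, then $P\to E'$ is non-zero, hence surjective in $\cA_j$. Since $\Ext^1(E',E[j])=0$, the object $H^{-1}(Q)\in\cF_j$ is a direct summand of $P\in\cT_j$, so it vanishes. Thus $P=E'$.
\end{proof}

For $0\le j\le n-2$ there are no non-trivial extensions among $E[j]$ and $E'$. Their finite direct sums therefore form a semisimple Serre subcategory $\cS_j\subset\cA_j$. Let $\cS\subset\cD$ be the triangulated subcategory generated by $E$ and $E'$; it consists of the objects whose $\cA_j$-cohomology lies in $\cS_j$.

By \cite[Proposition 2.20]{AGH}, $\cA_j$ induces a bounded t-structure on $\cD/\cS$ whose heart is the Serre quotient $\cA_j/\cS_j$. Both $\cA_j$ and $\cA_{j+1}$ have the same image in $\cD/\cS$ as $\cT_j$. So this heart does not depend on $j$, and we call it $\overline\cA$. We write $\overline F$ for the image of $F\in\cA_j$. Every subobject of $\overline F$ is the image of a subobject of $F$.

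\subsection{A bound in terms of the quotient category}\label{sec_bound}

Put $y=\im Z$. The forms $y$ and $\lambda$ vanish on $\cS$, so they are additive functions on $\overline\cA$, and $y\ge0$ there. Define
\[
\Lambda(\overline F)=\sup\{\lambda(\overline{F'}):\overline{F'}\subset\overline F\},\qquad
\nu(\overline F)=y(\overline F)+2\Lambda(\overline F)-\lambda(\overline F).
\]
Note that $\Lambda\ge\max(0,\lambda)$, so $2\Lambda-\lambda\geq0$. We apply $\Lambda$ and $\nu$ to objects of $\cA_j$ through their images.

\begin{lemma}\label{lem_nu}
The supremum defining $\Lambda$ is finite and is attained. If $F\in\cA$ has no non-zero subobject in $\cS_0$, then $m(F)\lesssim\nu(F)$.
\end{lemma}

\begin{proof}
Every object of $\overline\cA$ is represented by such an $F$. Group the HN factors of $F$ into a subobject $F_+\in\cP(\frac78,1]$, a subquotient $F_\circ\in\cP[\frac18,\frac78]$ and a quotient $F_-\in\cP(0,\frac18)$. By the support property,
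\[
|\lambda(F_\circ)|\lesssim m(F_\circ)\lesssim y(F).
\]
Apply the same grouping to a subobject $F'\subset F$. By (c) we have $\lambda(F'_-)\le0$. Moreover $m(F'_+)\lesssim-\re Z(F'_+)\le m(F)$. Hence $\lambda(F')\le\lambda(F'_+)+\lambda(F'_\circ)\lesssim m(F)$. So $\Lambda(F)$ is finite, and it is attained because $\lambda$ has discrete image.

By (b) and (c),
\[
c\,m(F_+)+c\,m(F_-)\le\lambda(F_+)-\lambda(F_-)=2\lambda(F_+)+\lambda(F_\circ)-\lambda(F).
\]
Together with $\lambda(F_+)\le\Lambda(F)$ and the bound for $F_\circ$, this proves the second claim.
\end{proof}

\begin{lemma}\label{lem_key}
Let $0\le j\le n-2$. If $F\in\cA_j$ has no non-zero direct summand in $\cS_j$, then $h(F)\lesssim\nu(F)$.
\end{lemma}

\begin{proof}
Call an object of $\cA_j$ \emph{reduced} if it has no non-zero subobject and no non-zero quotient in $\cS_j$. Morphisms between reduced objects are the same in $\cA_j$ and in $\overline\cA$. So two reduced objects with isomorphic images are isomorphic.

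From any $M\in\cA_j$ we obtain a reduced object $M_{\rm red}$ with the same image: divide by the maximal subobject in $\cS_j$, and then take the kernel of the map to the maximal quotient in $\cS_j$. As $\cS_j$ is semisimple, the multiplicities of the pieces removed are dimensions of Hom spaces from or to $E[j]$ and $E'$. Hence $h(M_{\rm red})\lesssim h(M)$.

\medskip
\noindent\textbf{Step 1:} We show that $h(F_{\rm red})\lesssim\nu(F)$.

Choose $M_0\in\cA$ with image $\overline F$ and with no non-zero subobject in $\cS_0$. By the mass--Hom bound and Lemma \ref{lem_nu}, $h(M_0)\lesssim\nu(F)$. Given $M_i\in\cA_i$ with $i<j$, let $M_{i+1}\in\cT_i\subset\cA_{i+1}$ be the kernel of the map \eqref{eq_coev} for $M_i$. It has the same image as $M_i$, and $h(M_{i+1})\lesssim h(M_i)$. Since $F_{\rm red}\cong(M_j)_{\rm red}$, the claim follows.

\medskip
\noindent\textbf{Step 2:} We show that $h(F)\lesssim h(F_{\rm red})$.

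There are exact sequences
\[
0\to S_1\to F\to F'\to0,\qquad0\to F_{\rm red}\to F'\to S_2\to0,
\]
where $S_1,S_2\in\cS_j$ and $F'$ has no non-zero subobject in $\cS_j$. Let $T$ be $E[j]$ or $E'$. As $\Hom(T,F')=0$, the map $\Hom(T,S_2)\to\Ext^1(T,F_{\rm red})$ is injective. Thus $h(F')\lesssim h(F_{\rm red})$.

The map $\Hom(S_1,T)\to\Ext^1(F',T)$ is injective as well. Indeed, a non-zero map $S_1\to T$ is a split surjection; if it extended to $F$, then $T$ would be a direct summand of $F$. Thus $h(F)\lesssim h(F')$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_tilt}}\label{sec_proof}

Let $j=2k$. Call an object of $\cA_j$ \emph{essential} if it has no non-zero direct summand in $\cS_j$. Every object is the direct sum of an essential object and an object of $\cS_j$. We have $|\re Z(F)|\lesssim h(F)$. So Lemma \ref{lem_key} shows that, for all sufficiently small $\epsilon$,
\begin{equation}\label{eq_error}
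|\re Z_\epsilon(F)+\lambda(F)|\le\tfrac14\nu(F)\qquad\text{for all essential }F\in\cA_j.
\end{equation}
Fix a rational such $\epsilon>0$. Since $j$ is even, $Z_\epsilon(E[j])=\epsilon Z(E)$ and $Z_\epsilon(E')=\epsilon Z(E')$ are negative real numbers.

\medskip
\noindent\textbf{Step 1:} $Z_\epsilon$ is a stability function on $\cA_j$.

We know that $y\ge0$ on $\cA_j$. By (b), every non-zero object of $\overline\cA$ with $y=0$ has $\lambda>0$. Let $F\neq0$ be essential with $y(F)=0$. Applying this remark to $\overline F$ and to its quotients, we get $\Lambda(F)=\lambda(F)>0$. So $\nu(F)=\lambda(F)$, and \eqref{eq_error} gives
\begin{equation}\label{eq_real}
Z_\epsilon(F)\le-\tfrac34\nu(F)<0.
\end{equation}

\medskip
\noindent\textbf{Step 2:} HN filtrations exist.

Fix $F\in\cA_j$. Write a subobject of $F$ as $F_1\oplus S_1$, with $F_1$ essential and $S_1\in\cS_j$. The length of $S_1$ is at most $\dim\Hom(E[j]\oplus E',F)$. By \eqref{eq_error},
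\[
\re Z_\epsilon(F_1)\ge-\tfrac34\lambda(F_1)-\tfrac14y(F_1)-\tfrac12\Lambda(F_1)\ge-\tfrac54\Lambda(F)-\tfrac14y(F).
\]
So the central charges of the subobjects of $F$ have real part bounded below and imaginary part in $[0,y(F)]$. They also lie in a discrete subgroup of $\C$. Their convex hull, the HN polygon of $F$, is therefore polyhedral on the left. By \cite[Proposition 3.3]{Bay}, $F$ has an HN filtration.

\medskip
\noindent\textbf{Step 3:} $h(F)\lesssim|Z_\epsilon(F)|$ for every $Z_\epsilon$-semistable $F\in\cA_j$.

The bound is clear on $\cS_j$, and the summands of $F$ are semistable of the same phase. So we may assume that $F$ is essential. Put $z=|Z_\epsilon(F)|$. By Lemma \ref{lem_key}, it suffices to show $\nu(F)\le8z$. If $y(F)=0$ this follows from \eqref{eq_real}, so let $y(F)>0$.

Choose a subobject $F_1\subset F$ with $\lambda(F_1)=\Lambda(F)$. Dropping its summands in $\cS_j$, we may take it essential. Then $\nu(F_1)\le y(F)+\Lambda(F)$. Semistability of $F$ and \eqref{eq_error} give
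\[
-z\le\frac{y(F_1)}{y(F)}\re Z_\epsilon(F)\le\re Z_\epsilon(F_1)\le-\tfrac34\Lambda(F)+\tfrac14y(F).
\]
Since $y(F)\le z$, we obtain $\Lambda(F)\le2z$. Applying \eqref{eq_error} to $F$ gives $-\lambda(F)\le z+\frac14\nu(F)$. Hence
\[
\nu(F)=y(F)+2\Lambda(F)-\lambda(F)\le6z+\tfrac14\nu(F),
\]
that is, $\nu(F)\le8z$. This proves the mass--Hom bound, and with it the support property on $\cN(\cD)$. \qed

\section{Manifolds of Enriques type}\label{sec_ex}

We now construct a manifold to which Theorem \ref{thm_tilt} applies with $E=\cO_X$ and $E'=\omega_X$. Fix an even integer $n\ge4$.

\subsection{The manifold $X$}

Let $A=C^n$, and let $G_0$ be the group of sign changes in an even number of coordinates. Choose a non-zero $2$-torsion point $t_0\in C$, and let $t$ be the translation of $A$ by $(t_0,\dots,t_0)$. Set
\[
G=G_0\ \cup\ \{t\circ g: g\text{ changes an odd number of signs}\}.
\]
This is a group containing $G_0$ with index two. As $n$ is even, every element of $G\setminus G_0$ acts on some coordinate as a non-trivial translation. So it has no fixed point.

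\begin{prop}\label{prop_X}
There are a manifold $X$ of Enriques type of dimension $n$ and an equivalence $\Db(X)\simeq\Db_G(A)$ sending $\cO_X$ to $\cO_A$ and $\omega_X$ to $\cO_A\otimes\delta$, where $\delta$ is the non-trivial character of $G/G_0$. The objects $\cO_X$ and $\omega_X$ are exceptional, and
\[
\Hom^\bullet(\cO_X,\omega_X)\cong\Hom^\bullet(\omega_X,\cO_X)\cong\C[-n].
\]
\end{prop}

\begin{proof}
We follow \cite{CH} to resolve $A/G_0$. Start with $Y_1=C$ and $\iota_1=-1$. Suppose that $Y_j$ is smooth and projective, with an involution $\iota_j$ whose fixed locus is a smooth divisor. Blow up the fixed locus of $\iota_j\times(-1)$ in $Y_j\times C$, which is smooth of codimension two, and let $Y_{j+1}$ be the quotient by this involution. It is a crepant resolution of $(Y_j\times C)/(\Z/2)$. Let $\iota_{j+1}$ be induced by $\mathrm{id}\times(-1)$. In the local coordinates $(u^2,v/u)$ and $(v^2,u/v)$ transverse to the blown-up locus, it changes the sign of the second coordinate. Elsewhere its fixed points come from those of $\iota_j$ or of $-1$. So its fixed locus is again a smooth divisor.

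By \cite{BKR}, pull-back to the blow-up followed by push-forward is an equivalence
\[
\Db(Y_{j+1}\times C^{n-j-1})\simeq\Db_{\Z/2}(Y_j\times C^{n-j}),
\]
and it preserves the structure sheaf. Sign changes and $2$-torsion translations act compatibly on all these varieties. Hence these functors induce equivalences of the equivariant categories for the residual actions of $G$. Composing them, with $Y=Y_n$, we get $\Db_{G/G_0}(Y)\simeq\Db_G(A)$.

The group $G/G_0$ acts freely on $A/G_0$, hence on $Y$. Put $X=Y/(G/G_0)$. Comparing Serre functors, we see that $\omega_X$ corresponds to $\omega_A=\cO_A\otimes\delta$. Finally, $H^\bullet(A,\cO_A)^{G_0}$ is one-dimensional in degrees $0$ and $n$ and vanishes otherwise, and $G$ acts on the degree $n$ part by $\delta$. The remaining assertions follow.
\end{proof}

From now on $\cD=\Db(X)=\Db_G(A)$, $E=\cO_X$ and $E'=\omega_X$.

\subsection{An invariant stability condition}

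Let $B\cong C^n$ be the dual abelian variety of $A$. Let $\Phi\colon\Db(A)\to\Db(B)$ be the Fourier--Mukai transform, shifted so that $\Phi(\cO_A)$ is the skyscraper sheaf $\cO_0$ at the origin. It commutes with sign changes and turns translations into twists by $\Pic^0(B)$. So the stability condition $\Phi^{-1}\cdot\sigma_B$, with $\sigma_B$ as in Corollary \ref{cor_base}, is $G$-invariant.

By \cite{Pol,MMS} it induces a stability condition $\sigma=(\cA,Z)$ on $\cD$. The HN factors, phases and central charge of an equivariant object are those of the underlying complex. Induction from the trivial group takes a split generator of $\Db(A)$ to one of $\cD$, so $\sigma$ inherits the mass--Hom bound. The objects $E,E'$ are stable of phase $1$. Since $\tau=-\otimes\delta$ does not change the underlying complex, it preserves $\cA$.

Put $\cK=\Db_{G_0}(B)$. The Serre functor of $\cK$ is $[n]$. Restriction to $G_0$, followed by the $G_0$-equivariant version of $\Phi$, gives a functor $U\colon\cD\to\cK$. We linearize the kernel so that $U(E)=U(E')=\cO_0$ has the trivial $G_0$-action. By Frobenius reciprocity,
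\begin{equation}\label{eq_frob}
\Hom_\cK(\cO_0,U(F))=\Hom_\cD(E\oplus E',F).
\end{equation}
Phases and masses of objects of $\cK$ will mean those of the underlying complexes with respect to $\sigma_B$. They are preserved by $U$.

\subsection{The linear form}

For $I\subset\{1,\dots,n\}$ let $N_I=\cO_B(\sum_{i\in I}H_i)$, with its natural linearization. The group $G_0$ acts on the fibre of $N_I$ at the origin by the product of the signs indexed by $I$. This character is trivial exactly when $|I|=0$ or $|I|=n$.

Let $\mathcal H$ be the finite set of equivariant line bundles $N_I\otimes\chi$, with $\chi$ a character of $G_0$, whose fibre at the origin is a \emph{non-trivial} character. For $F\in\cK$ and an equivariant line bundle $N$, put
\[
F_N=\pi^*\bigl((\pi_*(F\otimes N))^{G_0}\bigr)\in\Db(B).
\]
Decomposition into isotypic components gives
\begin{equation}\label{eq_iso}
\pi^*\pi_*(F\otimes N)=\bigoplus_\chi F_{N\otimes\chi}.
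\end{equation}
Set $\ell=-\re Z_B$ and define
\[
\lambda_\cK(F)=\sum_{N\in\mathcal H}\ell(F_N).
\]
The functors $F\mapsto F_N$ have adjoints, so $\lambda_\cK$ is a rational linear form on $\cN(\cK)$. By the definition of $\mathcal H$, we have $\lambda_\cK(\cO_0)=0$.

\begin{prop}\label{prop_lambda}
Let $F\in\cK$ have all its phases in $(\frac78,\frac98)$. If $\Hom_\cK(\cO_0,F)=0$ or $\Hom_\cK(F,\cO_0)=0$, then $m(F)\lesssim\lambda_\cK(F)$.
\end{prop}

\begin{proof}
Consider the heart $\cB=\cP_B(\frac12,\frac32]$, on which $\ell$ is additive and non-negative. By \eqref{eq_small}, all the factors of the filtration \eqref{eq_filt} of $\pi^*\pi_*(F\otimes N_I)$ lie in $\cP_B(\frac34,\frac54)\subset\cB$. By \eqref{eq_iso}, so do all the objects $F_{N_I\otimes\chi}$.

One of these factors is $F\otimes N_I$. Using the mass--Hom bound on $B$, we get
\begin{equation}\label{eq_lower}
m(F)\lesssim|Z_B(F)|\lesssim h(F\otimes N_I)\lesssim m(F\otimes N_I)\lesssim\ell(F\otimes N_I)\le\sum_\chi\ell(F_{N_I\otimes\chi}).
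\end{equation}
If $|I|=0$ or $|I|=n$, the terms with $\chi\neq1$ in the last sum occur in $\lambda_\cK(F)$, all of whose terms are non-negative. So it suffices to prove $\ell(F_{N_I})\le\lambda_\cK(F)$ for one of these two sets $I$.

The origin is the transverse intersection of $H_1,\dots,H_n$. By the Koszul resolution,
\[
R\mathcal{H}om(\cO_0,F)\cong F\otimes\Bigl[N_\emptyset\to\bigoplus_{|I|=1}N_I\to\dots\to\bigoplus_{|I|=n-1}N_I\to N_{\{1,\dots,n\}}\Bigr],
\]
with the complex placed in degrees $0,\dots,n$. Let $K$ be the image of this object under $\pi^*\circ(\pi_*-)^{G_0}$. We compute the $\cB$-cohomology of $K$ in two ways.

On the one hand, $R\mathcal{H}om(\cO_0,F)$ is pushed forward from the origin. Therefore
\[
K\cong\bigoplus_j\Hom_\cK(\cO_0,F[j])\otimes\pi^*\cO_{\pi(0)}[-j].
\]
Since $\pi$ is finite and flat, $\pi^*\cO_{\pi(0)}$ is a zero-dimensional sheaf, so it belongs to $\cB$. Hence $H^j_\cB(K)=\Hom_\cK(\cO_0,F[j])\otimes\pi^*\cO_{\pi(0)}$.

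On the other hand, $K$ has a filtration whose $j$-th factor is $\bigoplus_{|I|=j}F_{N_I}[-j]\in\cB[-j]$. So $H^\bullet_\cB(K)$ is the cohomology of a complex in $\cB$,
\[
F_{N_\emptyset}\to\bigoplus_{|I|=1}F_{N_I}\to\dots\to\bigoplus_{|I|=n-1}F_{N_I}\to F_{N_{\{1,\dots,n\}}}.
\]

If $\Hom_\cK(\cO_0,F)=0$, the first arrow is injective. If $\Hom_\cK(F,\cO_0)=0$, then $\Hom_\cK(\cO_0,F[n])=0$ by Serre duality, and the last arrow is surjective. Accordingly,
\[
\ell(F_{N_\emptyset})\le\sum_{|I|=1}\ell(F_{N_I})\qquad\text{or}\qquad\ell(F_{N_{\{1,\dots,n\}}})\le\sum_{|I|=n-1}\ell(F_{N_I}).
\]
The line bundles $N_I$ with $0<|I|<n$ belong to $\mathcal H$. So both right-hand sides are at most $\lambda_\cK(F)$, as required.
\end{proof}

\subsection{End of the proof}\label{sec_end}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We check the hypotheses of Theorem \ref{thm_tilt} for $\sigma$, $E$, $E'$ and $\lambda=\lambda_\cK\circ U$. The assumptions on $\Hom^\bullet$ hold by Proposition \ref{prop_X}. Condition (a) holds because $\lambda_\cK(\cO_0)=0$. Condition (b) follows from \eqref{eq_frob} and Proposition \ref{prop_lambda}. If $F\in\cP(0,\frac18)$, then $U(F)[1]$ has phases in $(1,\frac98)$, so it has no non-zero map to $\cO_0$. Proposition \ref{prop_lambda} applied to $U(F)[1]$ gives (c).

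Choose one $\epsilon$ which works for all $k$ with $0\le2k\le n-2$, and set
\[
\sigma_k=(\cA_{2k},Z_\epsilon),\qquad\sigma_{-k}=\tau\cdot\sigma_k.
\]
The two definitions agree for $k=0$, because $\tau$ preserves $\cA$ and acts trivially on $\cN(\cD)$. This proves (1) and the first assertion of (3).

For $k\ge0$, the objects $\cO_X[2k]$ and $\omega_X$ are simple in $\cA_{2k}$ and have negative real central charge. So they are $\sigma_k$-stable of phase $1$, which gives (2). The case $k<0$ follows, since $\tau$ exchanges $\cO_X$ and $\omega_X$. By (2) we have $\sigma_k\ne\sigma_{-k}$ for $k\ne0$, and Proposition \ref{prop_inv} completes the proof.
\end{proof}

\section{Applications}\label{sec_appl}

\subsection{Components of the stability manifold}

Let $q\colon Y\to X$ be the canonical cover. We say that a stability condition on $X$ is \emph{induced from $Y$} if its slicing is the preimage under $q^*$ of a slicing on $\Db(Y)$, as in \cite{MMS}.

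\begin{cor}\label{cor_comp}
Let $X$ and $\sigma_k$ be as in Theorem \ref{thm_main}, and let $\Sigma_k$ be the connected component of $\Stab(X)$ containing $\sigma_k$. Every point of $\Sigma_0$ is Serre-invariant and has global dimension $n$. For $k\neq0$:
\begin{enumerate}
\item no point of $\Sigma_k$ is Serre-invariant, and every point has global dimension at least $n+1$;
\item no autoequivalence takes a point of $\Sigma_k$ into $\Sigma_0$, or to a stability condition induced from $Y$;
\item $\gldim\sigma_k\ge n+2|k|$.
\end{enumerate}
\end{cor}

\begin{proof}
A stability condition induced from $Y$ is fixed by $\tau$, because $q^*\circ\tau\cong q^*$. So everything except (3) follows from Theorem \ref{thm_main} and Proposition \ref{prop_inv}. For (3), use the non-zero maps $\cO_X\to\omega_X[n]$ and $\omega_X\to\cO_X[n]$.
\end{proof}

\subsection{Other dimensions}

\begin{cor}\label{cor_odd}
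In every dimension at least four there is a smooth projective variety, with canonical bundle of order two, carrying a numerical stability condition which is not Serre-invariant.
\end{cor}

\begin{proof}
In even dimension this is Theorem \ref{thm_main}. In odd dimension take $X\times C$. The central charge of $\sigma_1$ is rational, so Liu's construction \cite{Liu} produces from it a numerical stability condition on $X\times C$, with the support property for the lattice specified there. Its heart is a tilt of the Abramovich--Polishchuk heart attached to $\cA_2$, and the objects supported on fibres over $C$ lie in the torsion part. So it contains $F\boxtimes\cO_p$ for all $F\in\cA_2$ and $p\in C$.

In particular this heart contains $(\cO_X\boxtimes\cO_p)[2]$ and $\omega_X\boxtimes\cO_p$. If it were preserved by tensoring with $\omega_{X\times C}$, it would also contain $\cO_X\boxtimes\cO_p$, which is impossible. We conclude by Proposition \ref{prop_inv}.
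\end{proof}

\begin{rmk}\label{rmk_two}
For $n=2$ the construction of Section \ref{sec_ex} gives an Enriques surface, but Theorem \ref{thm_tilt} only allows $k=0$. By Lemma \ref{lem_range} this is not a defect of the proof: when $n=2$, an object $F$ and its twist $\tau F$ have the same phase whenever both are stable. The same argument applies to the Kuznetsov component of a GM threefold. In these categories, a stability condition which is not Serre-invariant would need a stable object $F$ such that $\tau F$ is not stable. Our method does not decide whether this can happen.
\end{rmk}

\end{document}
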